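\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cc}{\mathsf c}

\title[First-order expansion for Dirichlet eigenvalues]{A short proof of the first-order expansion for the Dirichlet eigenvalues of a periodic elliptic system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet eigenvalues of a symmetric elliptic system with $\e$-periodic coefficients in a bounded planar domain. Prange proved a first-order expansion in $\e$ when the domain is smooth and uniformly convex, or is a convex polygon satisfying a small divisors condition. We give a short proof by energy estimates and duality, which includes the homogenization of the boundary layer. It uses no uniform regularity theory, no Green or Poisson kernel, and no continuity of the boundary layer tail. The remainder is $O(\e^{1+\gamma})$ for all $\gamma<1/4$ in smooth domains. In polygons it is $O(\e^{3/2})$, with no extra assumption on the eigenfunctions.
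\end{abstract}

\maketitle

\section{Introduction}

We consider the eigenvalue problem
\begin{equation}\label{eig}
\left\{
\begin{array}{rll}
-\nabla\cdot A\bigl(\frac x\e\bigr)\nabla v^\e&=\lambda^\e v^\e,&x\in\Omega,\\
v^\e&=0,&x\in\partial\Omega,
\end{array}\right.
\end{equation}
where $\Omega\subset\R^2$ is bounded and $v^\e$ takes values in $\R^N$. As $\e\to0$, each eigenvalue tends to an eigenvalue of the homogenized system. Prange \cite{P} obtained the next term of the expansion for two classes of convex domains. Our aim is to prove his theorems by elementary means.

The coefficients $A^{\alpha\beta}(y)\in M_N(\R)$, $1\le\alpha,\beta\le2$, are the blocks of a $2N\times2N$ matrix $A$, which acts on gradients $\nabla v=(\partial_1v,\partial_2v)\in\R^{2N}$. Repeated Greek indices are summed. We assume:
\begin{description}
\item[(A1) ellipticity] $A(y)\xi\cdot\xi\ge c_0|\xi|^2$ for some $c_0>0$ and all $y,\xi$;
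\item[(A2) periodicity] $A$ is $\Z^2$-periodic;
\item[(A3) regularity] $A$ is of class $C^\infty$;
\item[(A4) symmetry] $A^T=A$.
\end{description}
Given an integer $l\ge2$ and a unit vector $n$, set $\tau=n^\perp=(-n_2,n_1)$ and
\[
K(n)=\sup_{\xi\in\Z^2\setminus\{0\}}\frac1{|\xi|^{l}\,|\tau\cdot\xi|}\in[1,\infty].
\]
The domain satisfies one of the following conditions:
\begin{description}
\item[(SM) smooth uniformly convex] $\Omega$ is convex and $\partial\Omega$ is a $C^\infty$ curve with positive curvature (we then take $l=2$);
\item[(DIV) small divisors] $\Omega$ is a convex polygon and, for some $l$, the normal $n$ to each side satisfies $K(n)<\infty$.
\end{description}

A bar denotes the mean over $y\in\T^2$, and $F_\e(x)=F(x/\e)$. The corrector $\chi=(\chi^1,\chi^2)$ is the smooth periodic $N\times2N$ matrix determined by
\[
P=I+\nabla\chi,\qquad Q=AP,\qquad \nabla\cdot Q=0,\qquad\overline\chi=0.
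\]
The homogenized matrix $A^0=\overline Q=\overline{P^TAP}$ satisfies (A1) and (A4). Let $T^\e$ and $T^0$ be the inverses of $-\nabla\cdot A_\e\nabla$ and $-\nabla\cdot A^0\nabla$ with Dirichlet conditions. They are compact and self-adjoint on $L^2(\Omega)$. We write $\lambda^{\e,k}$ and $\lambda^{0,k}$ for the Dirichlet eigenvalues, in increasing order and with multiplicity.

\subsection{What is known?}
The limit points of $(\lambda^{\e,k}-\lambda^{0,k})/\e$ were studied by Santosa and Vogelius \cite{SV} and by Moskow and Vogelius \cite{MV}. For scalar equations in polygons with rational slopes, they may form a continuum. Prange \cite{P} showed that under (SM) or (DIV) there is a single first-order correction, with a remainder $O(\e^{1+\gamma})$. His exponents are:
\begin{enumerate}
\item every $\gamma<\frac1{11}$ under (SM);
\item some $\gamma>0$ under (DIV);
\item $\gamma=\frac12$ under (DIV), if the eigenfunctions belong to $H^3(\Omega)\cap C^2(\overline\Omega)$.
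\end{enumerate}
His proof rests on the boundary layer theory of G\'erard-Varet and Masmoudi \cite{GM1,GM2}. That theory was sharpened by Armstrong, Kuusi, Mourrat and Prange \cite{AKMP} and by Shen and Zhuge \cite{SZ}. From these works Zhuge \cite{Z} deduced every $\gamma<\frac14$ under (SM), as well as results in higher dimensions.

\subsection{Difficulties and strategy}

\subsubsection{The boundary layer}
Let $v$ be an eigenfunction of the homogenized system. The main task is to find the limit of the solution $\vartheta^\e_{bl}\in H^1(\Omega)$ of
\begin{equation}\label{bl}
\left\{
\begin{array}{rll}
-\nabla\cdot A_\e\nabla\vartheta^\e_{bl}&=0,&x\in\Omega,\\
\vartheta^\e_{bl}&=\chi_\e\nabla v,&x\in\partial\Omega.
\end{array}\right.
\end{equation}
This family need not be bounded in $H^1(\Omega)$. In smooth domains, the earlier proofs use the uniform estimates of Avellaneda and Lin \cite{AL}, a decomposition of the boundary adapted to $K$, and regularity of the boundary layer tail as a function of the normal. The sharper ones also use the Poisson kernel expansion of \cite{KLS}. In polygons, \cite{P} uses fractional trace estimates at the vertices and a theorem of Meyers. We replace these tools by three observations.
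\begin{enumerate}
\item When \eqref{bl} is tested against $h\in L^2(\Omega)$, all one needs to know about $T^\e h$ is the classical $H^1$ error estimate of order $\e^{1/2}$.
\item The flux of the half-plane boundary layer has a stream function. With it, one application of the chain rule carries the layer to a curved boundary or to a side of a polygon.
\item On a curved boundary we average over \emph{all} arcs of length $2\e^{1/2}$. The tail is then simply mollified, so it only has to be bounded and measurable.
\end{enumerate}

Several ingredients are not ours. The lifting of the half-plane problem to a cylinder, its tangential estimates, and the use of $K$ in a Poincar\'e inequality come from \cite{GM1}. The idea of freezing the normal on short arcs, with a bound on the measure of the bad directions, comes from \cite{GM2,AKMP}. Lemma \ref{classical} and its use by duality are standard; see \cite{Su,Sh}. Formula \eqref{tail} for the tail is a form of those in \cite{MV,P2,AKMP}; see also \cite{M}, which uses the same coordinates on the cylinder. The spectral argument in Section \ref{secasy} is the self-adjoint case of Osborn's estimate \cite{O}. We prove all that we use of these.

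\subsubsection{Regularity}
Apart from textbook facts, we quote a single result. It concerns constant coefficients and is also used in \cite{P}.

\begin{theo}[\cite{ADN,D,KMR}]\label{reg}
Let $A^0$ be a constant matrix satisfying \textup{(A1)} and \textup{(A4)}, and let $\Omega$ be a bounded smooth domain or a convex polygon. Then $T^0$ is bounded from $L^2(\Omega)$ to $H^2(\Omega)$. If $\Omega$ is smooth, the eigenfunctions belong to $C^\infty(\overline\Omega)$.
\end{theo}

For polygons, this is the corner theory of \cite{D} combined with \cite[Theorem 8.6.2]{KMR}, which excludes singular exponents of real part in $[0,1]$ at a convex corner.

\subsection{Outline of the results}
Let $\lambda^0=\lambda^{0,k}=\dots=\lambda^{0,k+m-1}$ have multiplicity $m$, and let $v_0,\dots,v_{m-1}$ be an orthonormal basis of its eigenspace. Let $V^*$ be the boundary layer tail, a bounded function of the direction constructed in Proposition \ref{half}. Define the constant tensor
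\begin{equation}\label{c}
\cc^{\alpha\beta\kappa}=\overline{(Q^{\beta\alpha})^T\chi^\kappa-(\chi^\alpha)^TQ^{\beta\kappa}},\qquad
(\cc\nabla^2v)^\alpha=\cc^{\alpha\beta\kappa}\partial_\beta\partial_\kappa v.
\end{equation}
With $n(x)$ the inward normal, let $\vartheta_j^*$ solve
\begin{equation}\label{hom}
\left\{
\begin{array}{rll}
-\nabla\cdot A^0\nabla\vartheta_j^*&=-\nabla\cdot(\cc\nabla^2v_j),&x\in\Omega,\\
\vartheta_j^*&=V^*(n(x))\nabla v_j,&x\in\partial\Omega.
\end{array}\right.
\end{equation}
This is meant in the sense of transposition: for all $h\in L^2(\Omega)$, with $z=T^0h$ and $\partial_\nu z=n(x)\cdot A^0\nabla z$,
\begin{equation}\label{transp}
\int_\Omega\vartheta_j^*\cdot h=\int_{\partial\Omega}V^*(n(x))\nabla v_j\cdot\partial_\nu z+\int_\Omega\cc\nabla^2v_j\cdot\nabla z.
\end{equation}
By Theorem \ref{reg} and the Riesz representation theorem, there is exactly one such $\vartheta_j^*\in L^2(\Omega)$.

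\begin{theo}\label{smooth}
Assume \textup{(SM)}. Then, for every $0\le\gamma<\frac14$,
\begin{equation}\label{main}
\Biggl[\frac1m\sum_{j=0}^{m-1}\frac1{\lambda^{\e,k+j}}\Biggr]^{-1}
=\lambda^0+\e\,\frac{\lambda^0}m\sum_{j=0}^{m-1}\int_\Omega\vartheta_j^*\cdot v_j+O(\e^{1+\gamma}).
\end{equation}
Moreover, for each $j$,
\begin{equation}\label{res}
\lambda^0T^\e v_j=v_j+\e\chi_\e\nabla v_j-\e\vartheta_j^*+O(\e^{1+\gamma})\quad\text{in }L^2(\Omega).
\end{equation}
\end{theo}

\begin{theo}\label{polygon}
Assume \textup{(DIV)}. Then \eqref{main} and \eqref{res} hold with $\gamma=\frac12$.
\end{theo}

These theorems contain the three statements of \cite{P} listed above. Theorem \ref{smooth} has the same exponent as \cite{Z}, and Theorem \ref{polygon} removes the regularity hypothesis from the third statement.

Two points of comparison should be made precise. First, \eqref{main} involves $\vartheta_j^*$ only through a scalar product, so it cannot by itself determine that function. The uniqueness stated in \cite{P} holds in the sense that $\vartheta_j^*$ is the only solution of \eqref{hom}, and the only function satisfying \eqref{res} with $\gamma>0$. Second, in the arXiv version of \cite{P} the function entering \eqref{main} is described as the limit of $-\vartheta^\e_{bl}$. The sign has to be reversed, and for systems the source term of \eqref{hom} has to be included in the first-order corrector. Both changes agree with \cite{Z}; see also Remark \ref{source}.

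\subsection{Organization of the paper}
Section \ref{secerr} reduces \eqref{res} to the convergence of $\vartheta^\e_{bl}$. This convergence is proved in Section \ref{secbl}, for both classes of domains. Section \ref{secasy} passes from \eqref{res} to the eigenvalues.

\section{Some error estimates}\label{secerr}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\Omega)$. For functions on $\Omega$, the symbol $O(\cdot)$ refers to this norm. We set $d(x)=\operatorname{dist}(x,\partial\Omega)$, $\nabla^\perp=(-\partial_2,\partial_1)$, and
\[
a_\e(u,\phi)=\int_\Omega A_\e\nabla u\cdot\nabla\phi,\qquad a_0(u,\phi)=\int_\Omega A^0\nabla u\cdot\nabla\phi.
\]
In Sections \ref{secerr} and \ref{secbl}, $v$ is one of the $v_j$, and
\[
\|h\|\le1,\qquad z=T^0h,\qquad z^\e=T^\e h.
\]
Thus $\|z\|_{H^2}\le C$. The parameter $\e$ is small, and \emph{no constant depends on $\e$ or on $h$.}

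\subsection{Multiscale identities}
We shall use three elementary facts. First,
\begin{equation}\label{null}
\int_\Omega\nabla^\perp f\cdot\nabla\phi=0\quad\text{if $f,\phi\in H^1(\Omega)$ and one of them is in $H^1_0(\Omega)$.}
\end{equation}
Second, if $F$ is smooth and periodic, then $F-\overline F$ is the divergence of a smooth periodic field, so
\begin{equation}\label{avg}
\Bigl|\int_\Omega(F_\e-\overline F)\,G\Bigr|\le C\e\|\nabla G\|_{L^1}\quad\text{for }G\in W_0^{1,1}(\Omega).
\end{equation}
Third, the trace inequality gives $\int_{\{d<r\}}|f|^2\le Cr\|f\|_{H^1}^2$ for all $r>0$. Integrating over the level sets of $\omega^2$, we get, for every nonincreasing function $\omega\ge0$,
\begin{equation}\label{layer}
\|\omega(d/\e)f\|\le C\e^{1/2}\|\omega\|_{L^2(0,\infty)}\|f\|_{H^1}.
\end{equation}

The matrix $Q-A^0$ is divergence free and has mean zero. By Fourier series, $Q-A^0=\nabla^\perp\Psi$ with $\Psi$ smooth, periodic and of mean zero. Hence, for $g\in H^1(\Omega;\R^{2N})$,
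\begin{equation}\label{id}
\nabla(\e\chi_\e g)=(P_\e-I)g+\e\chi_\e\nabla g,\qquad
\nabla^\perp(\e\Psi_\e g)=(Q_\e-A^0)g+\e\Psi_\e\nabla^\perp g.
\end{equation}

\subsection{Error estimates}
Let $\eta=\min\{1,(d/\e-1)_+\}$. This cutoff vanishes for $d\le\e$ and equals $1$ for $d\ge2\e$.

\begin{lem}\label{classical}
We have $\|z^\e-z\|+\|\nabla z^\e-P_\e\nabla z\|\le C\e^{1/2}$, and
\begin{equation}\label{flux}
|a_\e(\phi,z^\e)-a_0(\phi,z)|\le C\e^{1/2}\|\nabla\phi\|\quad\text{for all }\phi\in H^1(\Omega).
\end{equation}
\end{lem}

\begin{proof}
Let $g=\eta\nabla z\in H^1_0$ and $w=z+\e\chi_\e g\in H^1_0$. By \eqref{layer}, $\|g-\nabla z\|+\e\|\nabla g\|\le C\e^{1/2}$. So \eqref{id} gives
\[
\nabla w=P_\e\nabla z+O(\e^{1/2}),\qquad
A_\e\nabla w=A^0\nabla z+\nabla^\perp(\e\Psi_\e g)+O(\e^{1/2}).
\]
By \eqref{null}, estimate \eqref{flux} holds with $w$ in place of $z^\e$. Take $\phi=w-z^\e\in H^1_0$, for which $a_0(\phi,z)=a_\e(\phi,z^\e)$. We obtain $\|w-z^\e\|_{H^1}\le C\e^{1/2}$, and all the claims follow.
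\end{proof}

\begin{prop}\label{interior}
The solution of \eqref{bl} satisfies
\[
\bigl\langle v+\e\chi_\e\nabla v-\e\vartheta^\e_{bl}-\lambda^0T^\e v,\,h\bigr\rangle=\e\int_\Omega\cc\nabla^2v\cdot\nabla z+O(\e^{3/2}).
\]
\end{prop}

\begin{proof}
By \eqref{id} with $g=\nabla v$,
\[
A_\e\nabla(v+\e\chi_\e\nabla v)=A^0\nabla v+\nabla^\perp(\e\Psi_\e\nabla v)+\e R_\e\nabla^2v,
\]
where $(R\nabla^2v)^\alpha=A^{\alpha\beta}\chi^\kappa\partial_\beta\partial_\kappa v-\Psi^\kappa\partial_\alpha^\perp\partial_\kappa v$. The function $w=v+\e\chi_\e\nabla v-\e\vartheta^\e_{bl}$ belongs to $H^1_0$, and $a_\e(\vartheta^\e_{bl},z^\e)=0$. By \eqref{null},
\[
\langle w,h\rangle=a_\e(w,z^\e)=a_0(v,z^\e)+\e\int_\Omega R_\e\nabla^2v\cdot\nabla z^\e .
\]
Here $a_0(v,z^\e)=\lambda^0\langle T^\e v,h\rangle$. By Lemma \ref{classical}, the last integral equals
\[
\int_\Omega(P^TR)_\e\nabla^2v\cdot\nabla z+O(\e^{1/2}).
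\]
We have $\overline{P^TR}=\cc$. Indeed, $P^TA=Q^T$ gives the first term of \eqref{c}. The second comes from an integration by parts on $\T^2$, using $\nabla^\perp\Psi=Q-A^0$ and $\overline\Psi=\overline\chi=0$.

It remains to replace $(P^TR)_\e$ by its mean. The second derivatives of $v$ are smooth $L^2$ solutions of $-\nabla\cdot A^0\nabla u=\lambda^0u$ in $\Omega$, so Caccioppoli's inequality gives $d\,\nabla^3v\in L^2(\Omega)$. Put $G=\nabla^2v\otimes\nabla z$ and apply \eqref{avg} to $\eta G$. The error is at most a constant times
\begin{multline*}
\|(1-\eta)G\|_{L^1}+\e\|\nabla(\eta G)\|_{L^1}\\
\le C\bigl(\|\nabla^2v\|+\|d\,\nabla^3v\|\bigr)\,\bigl\|\min\{1,\e/d\}\nabla z\bigr\|+C\e\|\nabla^2v\|\,\|\nabla^2z\|.
\end{multline*}
This is $O(\e^{1/2})$ by \eqref{layer} with $\omega(t)=\min\{1,1/t\}$.
\end{proof}

\begin{rem}\label{source}
If $N=1$, then $\cc^{\alpha\beta\kappa}$ is antisymmetric in $(\alpha,\kappa)$ and the source in \eqref{hom} vanishes. This fails for systems. Take $N=2$, let $J$ be the rotation by $\pi/2$, and let
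\[
A^{11}=I,\qquad A^{12}=-A^{21}=\cos(2\pi y_1)J,\qquad A^{22}=(3+\sin2\pi y_1)I.
\]
Then $\chi^1=0$, $\chi^2=-\frac1{2\pi}\sin(2\pi y_1)J$, and $\cc^{222}=-\frac1{2\pi}J\ne0$.
\end{rem}

\section{Homogenization of the boundary layer system}\label{secbl}

Let $\vartheta^*_{bl}\in L^2(\Omega)$ be the solution of \eqref{hom} without its source term, that is,
\begin{equation}\label{blstar}
\langle\vartheta^*_{bl},h\rangle=\int_{\partial\Omega}V^*(n(x))\nabla v\cdot\partial_\nu z\quad\text{for all }h.
\end{equation}

\begin{theo}\label{conv}
We have $\|\vartheta^\e_{bl}-\vartheta^*_{bl}\|\le C\e^\gamma$ for every $\gamma<\frac14$ under \textup{(SM)}, and for $\gamma=\frac12$ under \textup{(DIV)}.
\end{theo}

\subsection{Boundary layer tails}
Fix a unit vector $n$. On the cylinder $Y=\T^2\times(0,\infty)$, with variables $(y,t)$, set
\[
D=\nabla_y+n\partial_t,\qquad D^\perp=\nabla_y^\perp+\tau\partial_t.
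\]
The variable $t$ stands for the distance to the boundary of a half-plane with inward normal $n$. Note that $\tau\cdot D=\tau\cdot\nabla_y$, that $n\cdot D$ is the derivative along the rays $s\mapsto(y+sn,t+s)$, and that $D^\perp=\tau\,(n\cdot D)-n\,(\tau\cdot D)$.

\begin{prop}\label{half}
There is a bounded Borel map $V^*:S^1\to\R^{N\times2N}$ with the following property. If $K(n)<\infty$, there are $C^1$ maps $U,S:\overline Y\to\R^{N\times2N}$ and a bounded nonincreasing function $\omega$ such that
\begin{gather}
A\,DU=D^\perp S,\qquad U(\cdot,0)=\chi-V^*(n),\label{US}\\
|U|+|S|+|\partial_tU|+|\partial_tS|\le\omega(t),\qquad\|\omega\|_{L^2(0,\infty)}\le CK(n).\label{decay}
\end{gather}
The constant $C$ depends only on $A$ and $l$.
\end{prop}

\begin{proof}
In this proof, $\|\cdot\|_Y$ is the norm of $L^2(Y)$, $\partial^\mu$ is a derivative in $y$ of multi-index $\mu$, and constants do not depend on $n$. Let $\zeta(t)=(1-|t|)_+$.

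\smallskip
\emph{Step 1: the energy solution.} Let $\mathcal H$ be the completion of $C_c^\infty(Y)$ for the norm $\|DW\|_Y$. Hardy's inequality along the rays gives $\|W/t\|_Y\le2\|DW\|_Y$, so $\mathcal H$ is a space of functions. For every $n$, the Lax--Milgram lemma gives $V\in\zeta(t)\chi(y)+\mathcal H$ such that
\[
D\cdot F=0,\qquad\text{where }F=A\,DV.
\]
Translations in $y$ preserve $\mathcal H$ and commute with $D$. Difference quotients therefore show that $\partial^\mu(V-\zeta\chi)\in\mathcal H$ and
\begin{equation}\label{energy}
\|\partial^\mu DV\|_Y\le C_\mu\quad\text{for all }\mu.
\end{equation}
Now $\partial_tV=n\cdot DV-n\cdot\nabla_yV$, and the coefficient $n_\alpha n_\beta A^{\alpha\beta}$ of $\partial_t^2V$ in the equation is invertible. Hence $V$ is smooth on $\overline Y$, and $V(\cdot,0)=\chi$. Averaging the equation in $y$ shows that $\overline{n\cdot F}$ is independent of $t$. Since it is square integrable,
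\begin{equation}\label{noflux}
\overline{n\cdot F}=0.
\end{equation}

\smallskip
\emph{Step 2: a weighted estimate.} Assume $K=K(n)<\infty$, and let $\widetilde V=V-\overline V$. For $\xi\ne0$, the Fourier coefficients in $y$ satisfy $|\widehat V_\xi|\le K|\xi|^l\,|(\widehat{\tau\cdot DV})_\xi|$. By \eqref{energy}, $\|\partial^\mu\widetilde V\|_Y\le C_\mu K$.

Let $\theta=\min\{t,T\}$ with $T>0$. Multiply $D\cdot\partial^\mu F=0$ by $\theta^2\partial^\mu\widetilde V$ and integrate by parts. Since $D\overline V=n\,\partial_t\overline V$, identity \eqref{noflux} allows us to replace $D\widetilde V$ by $DV$, and we get
\[
\int_Y\theta^2\,\partial^\mu F\cdot\partial^\mu DV=-2\int_Y\theta\theta'\,(n\cdot\partial^\mu F)\cdot\partial^\mu\widetilde V.
\]
Put $X_j=\sum_{|\mu|\le j}\|\theta\,\partial^\mu DV\|_Y<\infty$ and $X_{-1}=0$. Ellipticity and the Leibniz rule give $X_j^2\le C_jX_j(X_{j-1}+K)$. By induction, $X_j\le C_jK$. Let $T\to\infty$ and use \eqref{energy} and the embedding $H^3(\T^2)\subset C^1(\T^2)$. We find that $q(t)=\|DV(\cdot,t)\|_{C^1(\T^2)}$ satisfies
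\[
\|(1+t)q\|_{L^2(0,\infty)}\le CK.
\]
In particular $q$ is integrable. The function $\omega_0(t)=\int_t^\infty q$ is bounded and nonincreasing, and Hardy's inequality gives $\|\omega_0\|_{L^2}\le2\|tq\|_{L^2}\le CK$.

\smallskip
\emph{Step 3: the two potentials.} Define
\[
\mathcal IG(y,t)=-\int_0^\infty G(y+sn,t+s)\,ds,\qquad U=\mathcal I(n\cdot DV),\qquad S=\mathcal I(\tau\cdot F).
\]
Then $U$, $S$ and their first derivatives in $y$ are continuous and bounded by $C\omega_0(t)$. Also $n\cdot DU=n\cdot DV$ and $n\cdot DS=\tau\cdot F$, so $U$ and $S$ are $C^1$. Since $\liminf_{t\to\infty}q(t)=0$, we have $\mathcal I(n\cdot DG)=G$ whenever $G$ and $n\cdot DG$ are $O(q)$. Differentiating under the integral, and using $D\cdot F=0$ in the second line, we get
\begin{align*}
\tau\cdot DU&=\mathcal I\bigl(n\cdot D(\tau\cdot DV)\bigr)=\tau\cdot DV,\\
\tau\cdot DS&=-\mathcal I\bigl(n\cdot D(n\cdot F)\bigr)=-n\cdot F.
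\end{align*}
Thus $DU=DV$ and $D^\perp S=F$. The difference $V-U$ is constant along the lines of direction $\tau$, which are dense in $\T^2$. So it does not depend on $y$, and then it does not depend on $t$ either. We call this constant $V^*(n)$, and \eqref{US} follows.

The first equation in \eqref{US} reads
\[
A\,n\,\partial_tU-\tau\,\partial_tS=\nabla_y^\perp S-A\nabla_yU.
\]
Its component along $n$ gives $|\partial_tU|\le C\omega_0$, and then its component along $\tau$ gives $|\partial_tS|\le C\omega_0$. This proves \eqref{decay} with $\omega=C\omega_0$.

\smallskip
\emph{Step 4: the tail is bounded and measurable.} Identify $n$ with the $2N\times N$ matrix with blocks $n_1I$, $n_2I$, and set $E(n)=\int_Y(DV)^TA\,DV$. We compute $\int_Y(Qn)^TDV$ in two ways. Since $DV=DU$ and $\nabla\cdot Q=0$, it equals
\[
-\overline{n^TQ^Tn\,U(\cdot,0)}=n^TA^0n\,V^*(n)-\overline{n^TQ^Tn\,\chi}.
\]
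By (A4) it also equals $n^T\int_Y(I+D\chi)^TF$. The term with $I$ vanishes by \eqref{noflux}. Moreover $\int_Y(D\chi-DV)^TF=0$, because $D\cdot F=0$, $F=O(q)$, and $\chi-V$ is bounded and vanishes at $t=0$. Therefore
\begin{equation}\label{tail}
n^TA^0n\,V^*(n)=\overline{n^TQ^Tn\,\chi}+n^TE(n).
\end{equation}
When $K(n)=\infty$, we take \eqref{tail} as the definition of $V^*(n)$. The symmetric matrix $E(n)$ is bounded by \eqref{energy}. For each $\xi\in\R^{2N}$, the number $E(n)\xi\cdot\xi$ is the infimum over $W\in C_c^\infty(Y)$ of the energy of $\zeta\chi\xi+W$, and each of these energies is continuous in $n$. Hence $E$ is Borel, and $V^*$ is bounded and Borel.
\end{proof}

\subsection{Reduction by duality}
For $\phi\in H^1(\Omega)$, set
\[
\Lambda_\e(\phi)=\langle\phi,h\rangle-a_\e(\phi,z^\e),\qquad
\Lambda_0(\phi)=\langle\phi,h\rangle-a_0(\phi,z)=\int_{\partial\Omega}\phi\cdot\partial_\nu z.
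\]
The form $\Lambda_\e$ vanishes on $H^1_0(\Omega)$, so \emph{it depends only on the trace of $\phi$}. As $a_\e(\vartheta^\e_{bl},z^\e)=0$, we have $\langle\vartheta^\e_{bl},h\rangle=\Lambda_\e(\chi_\e\nabla v)$. Theorem \ref{conv} is thus equivalent to
\begin{equation}\label{goal}
\Lambda_\e(\chi_\e\nabla v)=\int_{\partial\Omega}V^*(n(x))\nabla v\cdot\partial_\nu z+O(\e^\gamma).
\end{equation}
We shall split $\chi_\e$ into $V^*$ and $\chi_\e-V^*$. For the first part we use \eqref{flux}, which says that
\begin{equation}\label{slow}
|\Lambda_\e(\Theta)-\Lambda_0(\Theta)|\le C\e^{1/2}\|\nabla\Theta\|\quad\text{for all }\Theta\in H^1(\Omega).
\end{equation}
For the second part we use the next lemma.

\begin{lem}\label{fast}
Let $n$ be a fixed unit vector with $K(n)<\infty$, and let $\omega$ be given by Proposition \ref{half}. Let $\rho\ge d$ be a Lipschitz function on $\overline\Omega$. Let $g\in H^1(\Omega;\R^{2N})$ have zero trace on $\partial\Omega\cap\{\rho>0\}$. Then
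\[
\bigl|\Lambda_\e\bigl((\chi_\e-V^*(n))g\bigr)\bigr|\le C\int_\Omega\omega\Bigl(\frac d\e\Bigr)\Bigl[|g||h|+\Bigl(|\nabla g|+\frac{|\nabla\rho-n|}\e|g|\Bigr)|\nabla z^\e|\Bigr],
\]
where $C$ depends only on $A$.
\end{lem}

\begin{proof}
Let $U^\e(x)=U(x/\e,\rho(x)/\e)$, and define $S^\e$ in the same way. By \eqref{US}, $U^\e g$ has the same trace as $(\chi_\e-V^*(n))g$, so it suffices to estimate $\Lambda_\e(U^\e g)$. The chain rule gives
\[
\e\nabla U^\e=DU+(\nabla\rho-n)\,\partial_tU,\qquad
\e\nabla^\perp S^\e=D^\perp S+(\nabla\rho-n)^\perp\,\partial_tS,
\]
with the right-hand sides evaluated at $(x/\e,\rho/\e)$. Since $A\,DU=D^\perp S$ and $\omega(\rho/\e)\le\omega(d/\e)$, we deduce from \eqref{decay} that
\[
\bigl|A_\e\nabla(U^\e g)-\nabla^\perp(S^\e g)\bigr|\le C\omega(d/\e)\bigl(|\nabla g|+\e^{-1}|\nabla\rho-n||g|\bigr).
\]
By \eqref{null}, $\nabla^\perp(S^\e g)$ is orthogonal to $\nabla z^\e$. This bounds $a_\e(U^\e g,z^\e)$. The bound on $\langle U^\e g,h\rangle$ follows from $|U^\e|\le\omega(d/\e)$.
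\end{proof}

\subsection{Smooth uniformly convex domains}
We prove \eqref{goal} under (SM). Set $\ell=\e^{1/2}$. Near $\partial\Omega$ we use the coordinates $(s,d)$, where $s$ is the arclength parameter of the nearest boundary point. We write $n_\sigma$ for the inward normal at the point of parameter $\sigma$. With $\zeta(t)=(1-|t|)_+$ as before, let
\[
\psi_\sigma=\zeta\Bigl(\frac{s-\sigma}\ell\Bigr)\zeta\Bigl(\frac d\ell\Bigr),\qquad B_\sigma=\{|s-\sigma|<\ell,\ d<\ell\}.
\]
The function $\psi_\sigma$ vanishes outside $B_\sigma$, and $\ell^{-1}\int\psi_\sigma\,d\sigma=1$ on $\partial\Omega$. By Fubini's theorem,
\begin{equation}\label{split}
\Lambda_\e(\chi_\e\nabla v)=\Lambda_\e(\Theta)+\frac1\ell\int\Lambda_\e(\phi_\sigma)\,d\sigma,
\end{equation}
where
\[
\Theta=\frac1\ell\int V^*(n_\sigma)\psi_\sigma\nabla v\,d\sigma,\qquad
\phi_\sigma=\bigl(\chi_\e-V^*(n_\sigma)\bigr)\psi_\sigma\nabla v.
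\]

\subsubsection{First term in \eqref{split}}
As $V^*$ is bounded, $|\nabla\Theta|\le C/\ell$. Since $\Theta$ vanishes for $d\ge\ell$, we get $\|\nabla\Theta\|\le C\ell^{-1/2}$. By \eqref{slow}, $\Lambda_\e(\Theta)=\Lambda_0(\Theta)+O(\e^{1/4})$.

Let $\zeta_\ell=\ell^{-1}\zeta(\cdot/\ell)$ and $H=\partial_\nu z\otimes\nabla v$. Then $\Lambda_0(\Theta)=\int V^*(n_\sigma)\cdot(\zeta_\ell*H)(\sigma)\,d\sigma$. The function $H$ is bounded in $H^{1/2}(\partial\Omega)$, so $\|\zeta_\ell*H-H\|_{L^2(\partial\Omega)}\le C\ell^{1/2}$. Hence
\begin{equation}\label{first}
\Lambda_\e(\Theta)=\int_{\partial\Omega}V^*(n(x))\nabla v\cdot\partial_\nu z+O(\e^{1/4}).
\end{equation}

\subsubsection{Second term in \eqref{split}}
Fix $2<p<\infty$. By Lemma \ref{classical}, H\"older's inequality and the embedding $H^1(\Omega)\subset L^p(\Omega)$,
\[
\|\nabla z^\e\|_{L^2(B_\sigma)}\le C\|\nabla z\|_{L^2(B_\sigma)}+C\e^{1/2}\le C\ell^{1-2/p}.
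\]
We bound $\Lambda_\e(\phi_\sigma)$ in two ways. If $K(n_\sigma)<\infty$, apply Lemma \ref{fast} with $n=n_\sigma$, $\rho=d$ and $g=\psi_\sigma\nabla v$. On $B_\sigma$ we have $|\nabla d-n_\sigma|\le C\ell$, so $|\nabla g|+\e^{-1}|\nabla d-n_\sigma||g|\le C/\ell$. Also $\|\omega(d/\e)\|_{L^2(B_\sigma)}\le C(\e\ell)^{1/2}K(n_\sigma)$. The Cauchy--Schwarz inequality gives
\[
|\Lambda_\e(\phi_\sigma)|\le CK(n_\sigma)\,\ell^{3/2-2/p}.
\]
On the other hand, for every $\sigma$ we may replace $\phi_\sigma$ by $\zeta(d/\e)\phi_\sigma$. This function is bounded, its gradient is bounded by $C/\e$, and it vanishes outside a subset of $B_\sigma$ of area at most $C\e\ell$. Therefore
\[
|\Lambda_\e(\phi_\sigma)|\le C\e^{-1}(\e\ell)^{1/2}\ell^{1-2/p}=C\ell^{-1}\,\ell^{3/2-2/p}.
\]

For $\xi\in\Z^2\setminus\{0\}$ and $r\ge1$, the directions with $|\tau\cdot\xi|<r^{-1}|\xi|^{-2}$ form a set of measure at most $Cr^{-1}|\xi|^{-3}$. Since the curvature is positive, $\sigma\mapsto n_\sigma$ is a diffeomorphism onto $S^1$. Summing over $\xi$, we get $|\{\sigma:K(n_\sigma)>r\}|\le C/r$. Consequently
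\[
\frac1\ell\int|\Lambda_\e(\phi_\sigma)|\,d\sigma\le C\ell^{1/2-2/p}\int\min\{K(n_\sigma),\ell^{-1}\}\,d\sigma\le C\e^{1/4-1/p}|\log\e|.
\]
Together with \eqref{first}, and since $p$ is arbitrary, this proves \eqref{goal} for every $\gamma<\frac14$. \qed

\subsection{Convex polygonal domains}
We prove \eqref{goal} under (DIV). Let $\Gamma_i$ be the sides, $n^i$ their inward normals, and $r(x)$ the distance from $x$ to the set of vertices.

We first claim that $\nabla v/r\in L^2(\Omega)$. At a vertex, the derivative of $v$ in the direction of either adjacent side belongs to $H^1$ and vanishes on that side. Poincar\'e's inequality on circular arcs centered at the vertex shows that its quotient by $r$ is square integrable near the vertex. These two derivatives determine $\nabla v$, so the claim follows.

Choose bounded functions $\psi_i$ equal to $1$ on $\Gamma_i$ and to $0$ on the other sides, with $|\nabla\psi_i|\le C/r$. Near the endpoints of $\Gamma_i$, one takes a function of the polar angle. By the claim, $g_i=\psi_i\nabla v$ belongs to $H^1(\Omega)$, and so does $\Theta=\sum_iV^*(n^i)g_i$. On $\partial\Omega$ we have $\Theta=V^*(n(x))\nabla v$ and
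\[
\chi_\e\nabla v=\Theta+\sum_i\bigl(\chi_\e-V^*(n^i)\bigr)g_i.
\]
By \eqref{slow}, $\Lambda_\e(\Theta)$ equals the integral in \eqref{goal} up to $O(\e^{1/2})$.

For the $i$-th term of the sum, apply Lemma \ref{fast} with $n=n^i$ and with $\rho$ the distance to the line containing $\Gamma_i$. By convexity, $\rho\ge d$ and $\nabla\rho=n^i$. This term therefore contributes at most
\[
C\|\omega(d/\e)g_i\|+C\|\nabla g_i\|\,\|\omega(d/\e)\nabla z^\e\|.
\]
By Lemma \ref{classical}, $\|\omega(d/\e)\nabla z^\e\|\le C\|\omega(d/\e)\nabla z\|+C\omega(0)\e^{1/2}$. So both terms are $O(\e^{1/2})$ by \eqref{layer}. This proves \eqref{goal} with $\gamma=\frac12$, and completes the proof of Theorem \ref{conv}. \qed

\section{First-order expansion of the eigenvalues}\label{secasy}

We now prove Theorems \ref{smooth} and \ref{polygon}, with $\gamma$ as in their statements. Insert Theorem \ref{conv} into Proposition \ref{interior}, and compare \eqref{blstar} with \eqref{transp}. We obtain
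\[
\bigl\langle v_j+\e\chi_\e\nabla v_j-\e\vartheta_j^*-\lambda^0T^\e v_j,\,h\bigr\rangle=O(\e^{1+\gamma})
\]
uniformly for $\|h\|\le1$. This is \eqref{res}.

Set $L=T^\e-1/\lambda^0$. By \eqref{res}, $\|Lv_j\|\le C\e$. Since $\nabla v_j\otimes v_j\in W_0^{1,1}(\Omega)$ and $\overline\chi=0$, estimate \eqref{avg} gives $\langle\chi_\e\nabla v_j,v_j\rangle=O(\e)$. Hence
\begin{equation}\label{diag}
\langle Lv_j,v_j\rangle=-\frac\e{\lambda^0}\langle\vartheta_j^*,v_j\rangle+O(\e^{1+\gamma}).
\end{equation}

Let $\Pi$ be the orthogonal projection onto the span of the eigenfunctions associated with $\lambda^{\e,k},\dots,\lambda^{\e,k+m-1}$. By Lemma \ref{classical}, $T^\e\to T^0$ in operator norm. By the min-max principle, the rest of the spectrum of $T^\e$ stays at a distance from $1/\lambda^0$ that is bounded below. It follows that $\|(1-\Pi)v_j\|\le C\|Lv_j\|\le C\e$. As $\Pi$ commutes with $L$,
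\[
\langle\Pi v_i,\Pi v_j\rangle=\delta_{ij}+O(\e^2),\qquad
\langle L\Pi v_i,\Pi v_j\rangle=\langle Lv_i,v_j\rangle+O(\e^2).
\]
The vectors $\Pi v_j$ thus form a basis of the range of $\Pi$, orthonormal up to $O(\e^2)$. Computing the trace of $L$ on that range in this basis, we find
\[
\sum_{j=0}^{m-1}\Bigl(\frac1{\lambda^{\e,k+j}}-\frac1{\lambda^0}\Bigr)=\sum_{j=0}^{m-1}\langle Lv_j,v_j\rangle+O(\e^2).
\]
With \eqref{diag}, this gives
\[
\frac1m\sum_{j=0}^{m-1}\frac1{\lambda^{\e,k+j}}=\frac1{\lambda^0}\Bigl(1-\frac\e m\sum_{j=0}^{m-1}\langle\vartheta_j^*,v_j\rangle\Bigr)+O(\e^{1+\gamma}).
\]
Taking inverses yields \eqref{main}. \qed

\end{document}
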